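\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Dual complexes of log Calabi--Yau pairs of positive coregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dual complex of a log Calabi--Yau pair of regularity $r$ is PL homeomorphic to a cone, unless the pair is crepant birational to a fibration with fibers of dimension $r+1$ and with only horizontal lc centers. There is no restriction on the dimension or on the coefficients. It follows that every such dual complex is either the dual complex of a Fano type pair with reduced boundary and coregularity zero, or the cone over one. In particular, the question of Koll\'ar and Xu on sphere quotients reduces, in regularity $r$, to pairs of dimension at most $r+1$. The main tool is a concave invariant that measures jets on minimal lc centers.
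\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Unless stated otherwise, varieties are integral and projective over a field $k$ of characteristic zero. The case of main interest is $k=\mathbb C$, but other fields appear when we take generic fibers.

A \emph{log Calabi--Yau pair} is an lc pair $(X,B)$ with $K_X+B\sim_{\Rr}0$. Its dual complex $\D(X,B)$ is well defined up to PL homeomorphism \cite{dFKX17}, a relation that we denote by $\cong$. The dimension $r$ of $\D(X,B)$ is Shokurov's \emph{regularity} \cite{Sho00}, and $\dim X-1-r$ is the \emph{coregularity}. Liu and Loginov \cite{LL26} refined regularity using qdlt Fano type models, whose dual complexes are simplices locally over the base. The dual complex of a log Calabi--Yau pair is much less understood. The central problem is the question of Koll\'ar and Xu \cite[Question 4]{KX16}: is $\D(X,B)$ always PL homeomorphic to the quotient of a sphere by a finite orthogonal group?

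Koll\'ar and Xu answered this in dimension at most $4$, and for snc pairs in dimension $5$. In all dimensions they controlled the rational homology and the fundamental group, and they obtained contractibility from fractional coefficients in coregularity zero \cite[Theorem 2, Propositions 3 and 5]{KX16}. Mauri \cite{Mau20} treated certain dlt Mori fiber spaces. Mauri and Moraga proved that $\D(X,B)$ is a union of two collapsible subcomplexes when the birational complexity is less than $\dim X$ \cite[Theorem 1.14]{MM24}.

These results say little about pairs of positive coregularity, which occur in arbitrarily large dimension for each fixed $r$. Two examples show what has to be dealt with.

\begin{ex}\label{ex:rankone}
Let $X$ be a $\Qq$-factorial klt Fano variety of Picard number one, and let $B\in|-K_X|$ be a prime divisor such that $(X,B)$ is lc. The whole dual complex is then hidden in the singularities of $B$. There is no fractional coefficient to lower and no linear relation between boundary components, and the minimal model program has already ended.
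\end{ex}

\begin{ex}\label{ex:rp2}
Let $E$ be an elliptic curve and let $X$ be the quotient of $(\Pp^1)^3\times E$ by inversion on all four factors. Let $B$ be the image of the toric boundary. Then $(X,B)$ has coregularity one and $\D(X,B)\cong\mathbb{RP}^2$. This topology comes from the generic fiber of $X\to E/\pm1$, which has coregularity zero.
\end{ex}

\medskip
\noindent\textbf{Cones and fibrations.}
Our main theorem says that fibrations as in Example \ref{ex:rp2} are the only source of non-trivial homotopy types.

\begin{thm}\label{thm:main}
Let $(X,B)$ be a log Calabi--Yau pair of regularity $r\geq0$. Then at least one of the following holds.
\begin{enumerate}
\item $\D(X,B)\cong\Cone\D(E,B_E)$, where $E$ is a coefficient one component of the boundary of a dlt modification, and $B_E$ is given by adjunction.
\item There are a crepant birational dlt model $(X',B')$ of $(X,B)$ and a contraction $X'\to Z$ of relative dimension $r+1$ such that every lc center of $(X',B')$ dominates $Z$.
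\end{enumerate}
Moreover, \textup{(1)} holds if the coregularity is positive, $X$ is $\Qq$-factorial, and the non-klt locus of $(X,B)$ is the support of an effective ample divisor.
\end{thm}

Thus any non-zero class in the reduced integral homology of $\D(X,B)$, torsion or not, forces a fibration over a base whose dimension is the coregularity. The last assertion applies to all pairs of positive coregularity in Example \ref{ex:rankone}.

\medskip
\noindent\textbf{Reduction to dimension $r+1$.}
By iterating Theorem \ref{thm:main} and removing fractional coefficients, we eliminate the dependence on both $\dim X$ and the coefficients of $B$.

\begin{thm}\label{thm:reduction}
Let $(X,B)$ be a log Calabi--Yau pair of regularity $r$. There is a dlt log Calabi--Yau pair $(F,B_F)$ of coregularity zero over a finitely generated extension of $k$, with $F$ of Fano type and $B_F$ reduced, such that
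$$\D(X,B)\cong\D(F,B_F)\quad\text{or}\quad\D(X,B)\cong\Cone\D(F,B_F).$$
In particular, $\dim F$ is $r+1$ or $r$.
\end{thm}

Here $F$ may be a point, and the cone over the empty set is a point. Since $\Cone(S^m/G)\cong S^{m+1}/(G\times\mathbb Z/2)$, we obtain the following.

\begin{cor}
The question of Koll\'ar and Xu has a positive answer for all log Calabi--Yau pairs of regularity $r$, provided that it has one for Fano type pairs of dimension at most $r+1$ with reduced boundary and coregularity zero over fields of characteristic zero.
\end{cor}

We do not settle this remaining case.

\medskip
\noindent\textbf{The method.}
The proof is modeled on the soul theorem of Cheeger and Gromoll \cite{CG72}, where a concave function drives a Morse-theoretic argument. To a divisor $L$ we attach a number $H(L)$, which measures how many jets a linear subsystem of $L$ can separate on all minimal lc centers simultaneously. This number is concave in $L$, as in Okounkov's concavity of multiplicities \cite{Oko96}. The Calabi--Yau condition shows that it cannot increase under restriction to a boundary component (Proposition \ref{prop:restriction}). The lemma behind this is close in spirit to the valuative independence theorem of Blum and Liu \cite{BL26}, which we do not use.

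Whenever a twist of $L$ by boundary components separates more than $H(L)$ jets, the signs of the twist divide the cone over the dual complex into two cones. Dividing a dual complex by the signs of boundary divisors is an idea related to \cite{MM24}.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} sets up the birational operations, and Section \ref{sec:pl} contains the PL topology. In Section \ref{sec:jets} we study $H$. In Section \ref{sec:tests} we carry out the Morse-theoretic induction. In Section \ref{sec:proofs} we prove Theorems \ref{thm:main} and \ref{thm:reduction}, and we close with an independent example that answers \cite[Question 3.8]{LL26} in the negative.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{Kol13}. The results of \cite{BCHM10} and the usual vanishing and connectedness theorems hold over $k$, by working Galois-equivariantly over $\bar k$. From now on, divisors and numerical parameters are rational, and $\sim$ denotes $\Qq$-linear equivalence. We often keep the same letter for the pullback or pushforward of a divisor.

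\subsection{Models and subdivisions}

\begin{defn}
A \emph{model} is a $\Qq$-factorial dlt pair $(X,B)$ with $K_X+B\sim0$ whose dual complex $\D(X)$ is a simplicial complex, possibly empty. Its \emph{strata} are the lc centers and $X$ itself. They correspond to the faces of $\D(X)$, with $X$ corresponding to the empty face.
\end{defn}

A stratum $Y$ is a dlt log Calabi--Yau pair by adjunction \cite[Theorems 4.16 and 4.19]{Kol13}, and its dual complex is the link of the corresponding face. We regard $Y$ as a model by passing to a small $\Qq$-factorialization. We use the following consequences of Koll\'ar's theorem on $\Pp^1$-links.

\begin{thm}[{\cite[Theorem 4.40]{Kol13}}]\label{thm:links}
Let $X$ be a model.
\begin{enumerate}
\item All minimal strata have the same dimension, namely the coregularity.
\item Any two minimal strata are joined by a chain in which consecutive members $W_+,W_-$ lie in a stratum $Y$ with $\fl{B_Y}=W_+\sqcup W_-$.
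\item If $X\to Z$ is a contraction, the images of two minimal strata are equal or disjoint.
\end{enumerate}
\end{thm}

Write $\fl B=\sum D_i$. The cone $C(X)$ over $\D(X)$ is the set of monomial valuations at the generic points of the strata. A \emph{boundary function} is a divisor $g=\sum g_iD_i$, with coefficients of any sign. We identify it with the function $v\mapsto v(g)$ on $C(X)$. We write $g>0$ if all $g_i>0$. If $g_i=0$, then $g|_{D_i}$ is the boundary function obtained by restricting $g$ to the link of the vertex $i$.

Let $S$ be a stratum of codimension at least two, and let $E$ be the divisor obtained by blowing up its generic point. By \cite[Corollary 1.4.3]{BCHM10}, there is a $\Qq$-factorial $X_1\to X$ that extracts only $E$. Then $-E$ is relatively ample, so this morphism is the blow-up of $S$ over the snc locus. Hence the crepant pullback is dlt, and its dual complex is a stellar subdivision. We call a composition of such morphisms a \emph{subdivision} of $X$. It does not change the set $C(X)$. Every rational homogeneous PL function on $C(X)$ is a boundary function on some subdivision, by the lemma of De Concini and Procesi \cite[Section 2]{DCP85}.

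To obtain a model from an arbitrary log Calabi--Yau pair, take a $\Qq$-factorial dlt modification and subdivide it barycentrically. Then perturb the coefficients in $(0,1)$ to rational numbers, within the rational affine space defined by $K_X+B\sim_{\Rr}0$. This preserves the support of the boundary and the lc places.

Let $N$ be Cartier and let $0\neq V\subset H^0(X,N)$ be a subspace. We put
$$\theta_V(v):=\min\{v(s)\mid 0\neq s\in V\},\qquad v\in C(X).$$
This function is non-negative, and on each cone it is a minimum of finitely many integral linear forms. In particular, it is concave on each cone. On a subdivision where it is a boundary function, $V$ is a space of sections of the Weil divisor $N-\theta_V$, and its base locus contains no stratum.

\subsection{Admissible divisors}

\begin{defn}
A divisor $L$ on a model is \emph{admissible} if $L\sim E\geq0$, where $\Supp E$ contains no stratum. It is \emph{strictly admissible} if $L-A$ is admissible for some ample divisor $A$. Following \cite{KX16}, a crepant birational contraction between models is \emph{thrifty} if it is an isomorphism at the generic points of all strata.
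\end{defn}

Strict admissibility is an open condition, and it is preserved by adding an admissible divisor. Admissibility is preserved by pullback to a subdivision. Both notions are preserved by restriction to strata, by restriction to generic fibers, and by pushforward along thrifty contractions. For the birational maps involved, this holds because any fixed Weil divisor becomes globally generated after adding a large multiple of an ample divisor.

\begin{lem}\label{lem:perturb}
Let $L$ be strictly admissible and let $\mu\colon X_1\to X$ be a subdivision. There is a boundary function $b>0$ on $X_1$ such that $L-\delta b$ is strictly admissible for all $0<\delta\leq1$.
\end{lem}
\begin{proof}
As $X$ is $\Qq$-factorial, there is an exceptional divisor $b_0\geq0$ with $-b_0$ relatively ample. Take for $b$ a small multiple of $b_0+\mu^*\fl B$.
\end{proof}

\begin{lem}\label{lem:mmp}
Let $L$ be strictly admissible on $X$. Let $a\geq0$ be a boundary function on a subdivision $\mu\colon(X_1,B_1)\to(X,B)$ such that $M=L-a$ is admissible.
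\begin{enumerate}
\item There is an $M$-MMP $X_1\dashrightarrow X'$ that makes $M$ semi-ample, and it is a thrifty contraction.
\item If $E$ is a component of $\fl{B_1}$, there is a largest rational $t$ such that $M-tE$ is $\Qq$-linearly equivalent to an effective divisor.
\end{enumerate}
\end{lem}
\begin{proof}
For small $\eta>0$, write $L+\eta\fl B\sim G\geq0$, where $G$ is big and contains no stratum. For $0<\epsilon\ll1$, the divisor
$$\Delta=B_1+\epsilon(\mu^*G-\eta\mu^*\fl B-a)$$
satisfies $\Delta\geq\epsilon\mu^*G$, the pair $(X_1,\Delta)$ is klt, and $K_{X_1}+\Delta\sim\epsilon M$. By \cite{BCHM10}, an $M$-MMP with scaling ends with $M$ semi-ample.

Choose $M$ effective and containing no stratum. The steps are then also steps of an MMP for the dlt pair $(X_1,B_1+\epsilon'M)$, where $0<\epsilon'\ll1$, and their exceptional loci lie in $\Supp M$. This proves (1).

The same construction applies to $M-tE$ for $t$ in any bounded interval. So (2) follows from the finite generation of multigraded adjoint rings \cite[Corollary 1.1.9]{BCHM10}.
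\end{proof}

\subsection{Cores}

The next proposition is a variant of the reduction in \cite[Section 2]{KX16} and \cite[Theorem 1.7]{MM24}. We need a version that keeps track of a given divisor.

\begin{prop}\label{prop:core}
Let $X$ be a model with $\D(X)\neq\emptyset$, and let $L$ be strictly admissible. There are a subdivision $X_1$, a boundary function $a>0$ on $X_1$ with $L-a$ admissible, a thrifty contraction $X_1\dashrightarrow X'$, and a contraction $X'\to Z$ such that
\begin{enumerate}
\item every stratum of $X'$ dominates $Z$, and
\item $L\sim a$ on the generic fiber $F$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $\delta>0$ with $L-\delta\fl B$ admissible. Among all boundary functions $a\geq\delta\fl B$ on all subdivisions with $L-a$ admissible, choose one that minimizes the Iitaka dimension of $L-a$. Let $X'$ be given by Lemma \ref{lem:mmp}(1), and let $X'\to Z$ be the contraction defined by $L-a$. Then (2) holds.

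Suppose that (1) fails. Then some lc place $E$ induces a non-trivial valuation on $k(Z)$. After subdividing, $E$ is a divisor on $X_1$. Let $t$ be as in Lemma \ref{lem:mmp}(2), and choose a non-zero section $s$ of $d(L-a-tE)$, viewed as a section of $dL$. Put $a'=\theta_{ks}/d$. Then $a'\geq a+tE$ and $L-a'$ is admissible.

By the maximality of $t$, no non-zero section of a multiple of $L-a-tE$ vanishes along $E$. So $\operatorname{ord}_E$ is trivial on the field of ratios of sections of multiples of $L-a'$. This is a subfield of $k(Z)$, and therefore it has transcendence degree less than $\dim Z$. This contradicts the choice of $a$.
\end{proof}

We call $F$ a \emph{core} of $(X,L)$. It is a model over $k(Z)$ with $\D(F)=\D(X_1)$. With $b$ as in Lemma \ref{lem:perturb} and $\delta$ small, $\varphi=a-\delta b$ is a strictly admissible boundary function on $F$ with $\varphi>0$.

Any model with such a function $\varphi$ is of Fano type. Indeed, write $\varphi\sim A+E$ with $A$ ample and $E\geq0$ containing no stratum, and use the boundary $B_F-\epsilon\varphi+\epsilon E$.

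\section{Signed complexes}\label{sec:pl}

We refer to \cite{RS72} for joins, links and pseudo-radial projection.

A \emph{signed complex} $(Q,u)$ is a finite simplicial complex with a function that is linear on each simplex. Two signed complexes are \emph{equivalent} if some PL homeomorphism between them preserves the sign of the function at every point. The equivalence class is unchanged by subdivision. It depends only on the signs at the vertices, since these determine the combinatorics of the cells obtained by cutting $Q$ along $\{u=0\}$. In particular, a homogeneous PL function on $C(X)$ defines an equivalence class. Similarly, the link of a point of $\{u=0\}$ is a signed complex, well defined up to equivalence.

\begin{defn}
A signed complex $(Q,u)$ is
\begin{enumerate}
\item \emph{equatorial} if it is equivalent to a suspension $S^0*N$, with the function that is $\pm1$ at the two poles and $0$ on $N$ (we allow $N=\emptyset$);
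\item \emph{locally equatorial} if the link of every point of $\{u=0\}$ is equatorial;
\item a \emph{peak at $x$}, where $x$ is a vertex of a subdivision, if it is equivalent to a function that is positive at $x$ and negative at all other vertices.
\end{enumerate}
\end{defn}

For a peak at $x$, the set $\{u\geq0\}$ is a cone with base $\{u=0\}\cong\lk(x)$. Hence $u$ is equatorial if both $u$ and $-u$ are peaks.

Condition (2) says that $Q$ is a product with an interval near each zero, with $u$ having the sign of the interval coordinate. It is enough to check it at the vertices. Indeed, let a zero lie in the interior of a simplex $\tau$. If $u|_\tau\neq0$, then translation along $\tau$ gives the product. Otherwise the point lies in the open star of a vertex where $u$ vanishes, and this open star is such a product.

\begin{lem}\label{lem:deform}
If $(Q,u)$ is locally equatorial, then every sufficiently small perturbation of the values at the vertices is equivalent to $u$. Consequently, two rational functions $u_0,u_1$ are equivalent if every rational point of the segment between them is locally equatorial.
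\end{lem}
\begin{proof}
Being locally equatorial is invariant under equivalence, so it suffices to change the value at one vertex $x$ with $u(x)=0$. Subdivide $Q$, keeping the star of $x$ a cone from $x$, and change $u$ without changing its signs. In this way we may assume that $\lk(x)$ is a subdivision of $S^0*N$ with the standard function.

The star of $x$ is then $I*N$, where $I=x*S^0$ is an interval. Changing $u(x)$ moves the unique zero $p$ of $u|_I$, and the zero set in the star is $p*N$. Take a PL homeomorphism of $I$ that fixes the ends and carries the old zero to the new one. Join it with the identity of $N$, and extend by the identity outside the star. This proves the first claim. The second follows because the signs change at only finitely many parameters, all rational.
\end{proof}

\begin{lem}\label{lem:peak}
Let $u$ be a PL function on $Q$ that is convex on each simplex. If $u$ is positive somewhere and negative outside the open star of a vertex $x$, then $u$ is a peak at $x$.
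\end{lem}
\begin{proof}
By convexity, $u(x)>0$, and every segment from $x$ to $\lk(x)$ contains exactly one zero. Subdivide $\lk(x)$ so that, for each simplex $\rho$, the zero set in $x*\rho$ is a linear cross-section. Then $u$ has the same signs as a function that is linear on each $x*\rho$, equal to $1$ at $x$, and negative at all other vertices.
\end{proof}

The \emph{cap} $(\widehat Q,\hat u)$ of $(Q,u)$ is the cone $\widehat Q=Q*\omega$, where $\hat u$ extends $u$ by $\hat u(\omega)=-1$. Taking caps commutes with subdividing $Q$ and with taking links at vertices of $Q$. It also preserves equivalence.

\begin{lem}\label{lem:cap}
The cap of an equatorial signed complex is equatorial.
\end{lem}
\begin{proof}
The infinite cone over $S^0*N*\omega$ is $\Rr\times C(N)\times\Rr_{\geq0}$, and the function is $(s,y,\lambda)\mapsto s-\lambda$. The shear $(s,y,\lambda)\mapsto(s-\lambda,y,\lambda)$ identifies it with the standard function on $S^0*(N*\omega)$.
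\end{proof}

\section{Jets on minimal strata}\label{sec:jets}

In this section $X$ is a model of coregularity $w>0$.

\subsection{Two concave invariants}

Let $W$ be a variety of dimension $w$, and let $0\neq U\subset k(W)$ be a finite-dimensional subspace. We denote by $j(U)$ the largest $j$ such that $U_{\bar k}$ separates $j$-jets at a general point of $W_{\bar k}$. This number is unchanged if we multiply $U$ by a non-zero function or pass to a finite extension of $k(W)$. We have $j(UU')\geq j(U)+j(U')$. If $j(U)\geq1$, then $U$ generates a field of transcendence degree $w$.

Call $v\in C(X)$ \emph{general} if it lies in a maximal cone and has $\Qq$-linearly independent weights. If $\D(X)=\emptyset$, this means the trivial valuation. The residue field of a general $v$ is $k(W)$, where $W$ is the corresponding minimal stratum. For $0\neq V\subset H^0(X,N)$, choose $s_0\in V$ with $v(s_0)=\theta_V(v)$, and let $V_v\subset k(W)$ be the space of residues of the functions $s/s_0$ for $s\in V$. Put
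$$J(V):=\min\{j(V_v)\mid v\text{ is general}\}.$$
If $\theta_V=0$, then $V_v$ is just the restriction of $V$ to $W$.

\begin{defn}
For a $\Qq$-effective divisor $L$ and an admissible divisor $M$, we define
$$H(L):=\sup_{d,\ 0\neq V\subset H^0(X,dL)}\frac{J(V)}d,\qquad
h(M):=\sup_d\frac{J(H^0(X,dM))}d,$$
where $d$ runs over sufficiently divisible positive integers.
\end{defn}

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item $h$ and $H$ are homogeneous and superadditive, and $0\leq h\leq H$. If $M$ is strictly admissible, then $h(M)>0$.
\item $H(L)\leq H(L')$ if $L'-L$ is $\Qq$-effective.
\item $h$ and $H$ are unchanged by pullback to subdivisions. If $0\neq V\subset H^0(X,dL)$, then $h(L-\theta_V/d)\geq J(V)/d$.
\item $h$ does not decrease under thrifty contractions, and $H(L)$ is unchanged by a thrifty $L$-MMP.
\item $h(M|_Y)\geq h(M)$ for every component $Y$ of $\fl B$.
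\item $H(L)<\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $(VV')_v\supset V_vV'_v$. Enlarging $V$ without changing $\theta_V$ enlarges each $V_v$, and multiplying $V$ by a fixed section changes no $V_v$. These observations give (1)--(4).

Suppose that $V|_Y\neq0$, and let $u$ be a general valuation of $Y$. Give $Y$ weight $1$, and give the other components through the center of $u$ the weights of $\epsilon u$, for a small general real number $\epsilon>0$. The resulting valuation $v$ is general. A Newton polyhedron has finitely many vertices, so
\begin{equation}\label{eq:lex}
(V|_Y)_u=V_v.
\end{equation}
Hence $J(V|_Y)\geq J(V)$, and (5) follows.

We prove (6) by induction on $\dim\D(X)$. If $\D(X)=\emptyset$, then $\binom{J(V)+w}{w}\leq h^0(dL)=O(d^w)$. Otherwise fix a component $Y$ of $\fl B$. A subspace $V\subset H^0(dL)$ vanishes along $Y$ to order $td$, where $t$ lies in an interval $[0,T]$ independent of $V$ and $d$. Choose $A$ on $Y$ such that $A-(L-tY)|_Y$ is ample for all $t\in[0,T]$. Applying \eqref{eq:lex} to a power of $V$ gives $J(V)/d\leq H((L-tY)|_Y)\leq H(A)<\infty$.
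\end{proof}

\subsection{From one minimal stratum to all of them}

The following lemma is the key step. It shows that the minimum in the definition of $J$ may be replaced by a maximum when computing $H$.

\begin{lem}\label{lem:hull}
Let $L$ be a strictly admissible Cartier divisor and let $j\geq1$. Suppose that $j(V_v)\geq j$ for some $V\subset H^0(X,L)$ and some general $v$. Then $J(V')\geq j$ for some $V'\subset H^0(X,L)$.
\end{lem}
\begin{proof}
The \emph{saturation} of $V$ is the space of all sections $s$ of $L$ with $v(s)\geq\theta_V(v)$ for all $v\in C(X)$. Saturating enlarges each $V_v$. Among the saturated subspaces with $j(V_v)\geq j$ for at least one general $v$, choose $V$ of minimal dimension. We show that $J(V)\geq j$.

\smallskip
\noindent\emph{Step 1.} On a subdivision, $V$ is the complete space of sections of the Weil divisor $M=L-\theta_V$. By Lemma \ref{lem:mmp}, we obtain a model $(X',B')$ and a contraction $\pi\colon X'\to Z$ with $M\sim\pi^*A$ for an ample $\Qq$-divisor $A$. An $M$-MMP preserves sections, so $H^0(X',M)=V$.

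Replace $M$ by the divisor of a general element of $V$. Then $M\geq0$ contains no stratum, and $V$ consists of rational functions that are regular at the generic points of all strata. The spaces $V_v$ are the restrictions $V|_W$ to the minimal strata $W$ of $X'$. Fix one such stratum $W_1$ with $j(V|_{W_1})\geq j$, and put $Z_1=\pi(W_1)$.

\smallskip
\noindent\emph{Step 2.} We claim that every minimal stratum maps onto $Z_1$. Otherwise, by Theorem \ref{thm:links}(3), some minimal stratum $W_2$ has image $Z_2$ disjoint from $Z_1$.

Take a log resolution $\mu\colon\widetilde X\to X'$ of $B'+M$ that extracts lc places with centers $W_1$ and $W_2$. Put $f=\pi\circ\mu$. We may assume that $f^{-1}(Z_1\cup Z_2)$ is a divisor that is part of the snc configuration. Write
$$K_{\widetilde X}+T+S+\Gamma=\mu^*(K_{X'}+B').$$
Here $\Gamma$ has coefficients less than $1$, the divisor $T+S$ is reduced, and $T$ consists of its components that map into $Z_1\cup Z_2$. By the snc condition, no stratum of $(\widetilde X,S)$ maps into $Z_1\cup Z_2$.

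Put $N=\lceil\mu^*M-\Gamma\rceil$ and $\Theta=N-\mu^*M+\Gamma$. The divisor $\Theta$ has coefficients in $[0,1)$, and neither $N$ nor $\Theta$ has a component in $T+S$. Since $\mu_*N=M$ and $N\geq\fl{\mu^*M}$, we have $H^0(\widetilde X,N)=V$. Moreover,
$$N-T\sim K_{\widetilde X}+S+\Theta+f^*A.$$
The theorem of Ambro and Fujino \cite[Theorem 6.3]{Fuj11} now gives two facts. First, $H^1(Z,f_*\Oo(N-T))=0$. Second, the support of any non-zero subsheaf of $R^1f_*\Oo(N-T)$ contains the image of a stratum of $(\widetilde X,S)$. By the second fact, the connecting map $f_*\Oo_T(N)\to R^1f_*\Oo(N-T)$ is zero. By the first, $V\to H^0(T,\Oo_T(N))$ is then surjective.

The divisor $T$ is the disjoint union of its parts over $Z_1$ and over $Z_2$. Therefore the subspace $V''=\{s\in V\mid s|_{W_2}=0\}$ satisfies $V''|_{W_1}=V|_{W_1}$. Its saturation lies in $V$ and still vanishes on $W_2$, so it is a proper subspace of $V$. This contradicts the minimality of $V$.

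\smallskip
\noindent\emph{Step 3.} As $M\geq0$ and $M\sim\pi^*A$, the divisor $M$ is the pullback of an effective $\Qq$-Cartier divisor on $Z$. That divisor does not contain $Z_1$. So the elements of $V$ lie in $k(Z)$ and are regular at the generic point of $Z_1$. By Step 2, each $V|_W$ is the pullback of $V|_{Z_1}$ along $W\to Z_1$. Since $j(V|_{W_1})\geq1$, we have $\dim Z_1=w$. Thus each $W\to Z_1$ is generically finite, and $j(V|_W)=j(V|_{W_1})\geq j$.
\end{proof}

\begin{prop}\label{prop:restriction}
If $L$ is nef and strictly admissible, then $H(L|_Y)\leq H(L)$ for every component $Y$ of $\fl B$.
\end{prop}
\begin{proof}
Write $L\sim A+E$ with $A$ ample and $E\geq0$ containing no stratum. Let $dL$ be Cartier. For $0<\delta\ll\epsilon\ll1$, the boundary $\Delta=B-Y-\delta(\fl B-Y)+\epsilon E$ is klt, and $dL-Y-(K_X+\Delta)$ is ample. By Kawamata--Viehweg vanishing, $H^0(X,dL)\to H^0(Y,dL)$ is surjective.

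Hence any non-zero $U\subset H^0(Y,dL)$ is of the form $V|_Y$. By \eqref{eq:lex}, we have $j(V_v)\geq J(U)$ for some general $v$. Lemma \ref{lem:hull} gives $H(L)\geq J(U)/d$.
\end{proof}

\section{Tests and their signed complexes}\label{sec:tests}

Restriction to a component can only increase $h$ and, after an MMP, can only decrease $H$. So an inequality $h>H$ passes to links. To close the induction we need two further conditions with the same property.

\begin{defn}
A \emph{test} on a model $X$ is a pair $(L,g)$, where $g$ is a boundary function with at least one positive coefficient, of one of the following types.
\begin{itemize}
\item[(I)] $L+g\sim0$, and either $L$ is strictly admissible or $L\sim0$.
\item[(II)] $L+g\sim\Lambda\geq0$ with $\Supp\Lambda\subset\Supp\{B\}$, and either $L$ is strictly admissible or $L\sim0$.
\item[(III)] The coregularity is positive, $L$ is strictly admissible, $L+g$ is admissible, and $h(L+g)>H(L)$.
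\end{itemize}
The \emph{signed complex of the test} is $(\D(X),g)$ in type (I). In types (II) and (III) it is the cap of $(\D(X),g)$.
\end{defn}

In type (III), the existence of a positive coefficient is automatic. Indeed, $g\leq0$ would give $h(L+g)\leq H(L+g)\leq H(L)$.

\subsection{Restriction to links}

\begin{lem}\label{lem:inherit}
Let $(L,g)$ be a test and let $x$ be a vertex with $g_x=0$. After a thrifty contraction, $(L|_{D_x},g|_{D_x})$ is a test of the same type on $D_x$.
\end{lem}
\begin{proof}
In type (III), use Lemma \ref{lem:mmp} to make $L$ nef. By Lemma \ref{lem:basic}(4), we still have a test. Lemma \ref{lem:basic}(5) and Proposition \ref{prop:restriction} give
$$h((L+g)|_{D_x})\geq h(L+g)>H(L)\geq H(L|_{D_x}),$$
as required.

We treat types (I) and (II) together, with $\Lambda=0$ in type (I). By adjunction, $\Lambda|_{D_x}$ is supported on the fractional part of the boundary of $D_x$. So we only need to exclude the case $g|_{D_x}\leq0$. Assume that this holds.

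Suppose first that $L$ is strictly admissible. Perturb $g$ and $L$, keeping $L+g$ fixed, so that $g_x>0$ and all other zero coefficients become negative. Then the union of the components with $g_i>0$ is disconnected: $D_x$ meets none of the others, and there is at least one other. By Lemma \ref{lem:mmp}, we may assume that $L$ is nef and big. For small $\epsilon$, this union is the non-klt locus of the effective divisor $\Delta=B+\epsilon(g-\Lambda)$, and $-(K_X+\Delta)\sim\epsilon L$. This contradicts the connectedness principle \cite[Theorem 17.4]{Kol92}.

Suppose now that $L\sim0$. Then $(\Lambda-g)|_{D_x}$ is effective and $\Qq$-linearly trivial, so $g|_{D_x}=0$. Hence $g$ vanishes on a maximal face. We show that $g=0$, which is a contradiction. Let $Y,W_+,W_-$ be as in Theorem \ref{thm:links}(2), and assume that $g$ vanishes on the face of $W_+$. Then $g|_Y=cW_-\sim\Lambda|_Y$, and it suffices to prove that $c=0$.

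We follow the proof of \cite[Proposition 4.37]{Kol13}. Run an MMP for $K_Y+B_Y-W_+\sim-W_+$. Every non-trivial fiber of a birational step meets $W_+$. By the connectedness principle, it therefore misses $W_-$. So $W_+$ and $W_-$ remain disjoint divisors on the final Mori fiber space. There $W_+$ is relatively ample, so $W_-$ is finite over the base. Thus the general geometric fiber $\ell$ is a smooth rational curve that meets both $W_+$ and $W_-$. As $(K_Y+B_Y)\cdot\ell=0$, we get $\{B_Y\}\cdot\ell=0$. Hence $\Lambda\cdot\ell=0$ and $c=0$.
\end{proof}

\subsection{The induction}

\begin{thm}\label{thm:tests}
The signed complex of a test on $X$ is equatorial. It is also a peak at a vertex of a subdivision of $\D(X)$.
\end{thm}
\begin{proof}
We use induction on $\dim\D(X)$, over all ground fields. There are no tests when $\D(X)=\emptyset$. By Lemma \ref{lem:inherit} and the induction hypothesis, the signed complex of every test in the given dimension is locally equatorial. By Lemma \ref{lem:deform}, its class is then unchanged by the following two operations:
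\begin{itemize}
\item a small perturbation of $g$ on any subdivision;
\item a deformation along a segment of tests of the same type.
\end{itemize}
Throughout the proof, equivalence refers to the caps in types (II) and (III).

\smallskip
\noindent\emph{Step 1. Tests of types \textup{(I)} and \textup{(II)} give peaks.}
Let $F$ be a core of $X$ with respect to an ample divisor, and let $\varphi>0$ be a strictly admissible boundary function on $F$. After perturbing $\varphi$, the ratio $g_i/\varphi_i$ attains its maximum $t_0>0$ at a unique vertex $x$.

The divisor $L$ is admissible on $F$. So $(L+t\varphi,g-t\varphi)$ is a test of the same type on $F$ for $0<t<t_0$. For $t$ near $0$ it is equivalent to $g$. For $t$ near $t_0$ it is positive at $x$ and negative at all other vertices.

\smallskip
\noindent\emph{Step 2. Tests of type \textup{(III)} give peaks.}
Put $c=H(L)$ and write $\fl B=D_1+\dots+D_m$. Choose $0<\eta<1$ with $(1-\eta)h(L+g)>c$. Then choose $\epsilon>0$ such that $\eta L+e_i$ is strictly admissible for $0\leq i\leq m$, where $e_i=\epsilon(D_1+\dots+D_i)$. For small $t>0$ we have $tg\leq e_m$, so
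$$H(L+e_m)\geq H(L+tg)\geq(1-t)c+t\,h(L+g)>c.$$
Let $i$ be the first index with $H(L+e_i)>c$, and put $L'=L+e_{i-1}$. Then $L'$ is strictly admissible and $H(L')=c$.

We compare two functions. The first is $g_0=(1-\eta)g$. Since
$$L'+g_0=(1-\eta)(L+g)+(\eta L+e_{i-1}),$$
we have $h(L'+g_0)>c$. For the second, choose $V\subset H^0(X,d(L'+\epsilon D_i))$ with $J(V)>cd$, and put
$$g_1=\epsilon D_i-\theta_V/d.$$
This is a boundary function on a subdivision $X_1$, and $h(L'+g_1)>c$ by Lemma \ref{lem:basic}(3).

Let $b$ be given by Lemma \ref{lem:perturb} for $L'$ and $X_1$. Choose $\lambda<1$ with $\lambda h(L'+g_s)>c$ for $s=0,1$, and put $L''=L'-(1-\lambda)b$. Then $L''$ is strictly admissible on $X_1$, and $H(L'')\leq c$. For $u$ on the segment from $g_0$ to $g_1$, we have
$$L''+\lambda u=\lambda(L'+u)+(1-\lambda)(L'-b).$$
By the concavity of $h$, each $(L'',\lambda u)$ is a test of type (III). Thus $g$ is equivalent to $g_1$, and hence to $g_1-\delta\fl B$ for small $\delta>0$.

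The last function is convex on each simplex of $\D(X)$, because $\theta_V$ is concave. It is positive somewhere, and it is negative outside the open star of the vertex $i$. The same holds for its cap, which is therefore a peak at $i$ by Lemma \ref{lem:peak}.

\smallskip
\noindent\emph{Step 3. The function $g$ is equivalent to a strictly admissible boundary function $\psi$ on a core, with no zero coefficient. In type \textup{(I)}, $\psi$ has a negative coefficient.}

If $L\sim0$, take $F$ and $\varphi$ as in Step 1. Then $g\sim\Lambda$ is admissible on $F$, and we put $\psi=g+\epsilon\varphi$ for small $\epsilon>0$. In type (I), the divisor $g$ is non-zero and $\Qq$-linearly trivial, so it has a negative coefficient.

Now let $L$ be strictly admissible. Apply Proposition \ref{prop:core} to $L$ to get $X_1$, $a$ and $F$. Take $b$ as in Lemma \ref{lem:perturb}. For small $\delta>0$, replace $(L,g)$ by the equivalent test $(L-\delta b,g+\delta b)$ on $X_1$, and put $\varphi=a-\delta b>0$. Now $L$ is strictly admissible on $X_1$, the divisor $L-\varphi$ is admissible, and $L\sim\varphi$ on $F$. In type (III), we also replace $g$ by $(1-\eta)g$ for small $\eta>0$, so that $L+g$ becomes strictly admissible.

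For $0\leq t<1$, the pair
$$(L-t\varphi,\ g+t\varphi)$$
is a test of the same type. Indeed, the first entry is strictly admissible, the sum of the entries is constant, and in type (III) we have $H(L-t\varphi)\leq H(L)$. So $g$ is equivalent to $g+(1-\epsilon)\varphi$ for small $\epsilon>0$.

On $F$ we have $g+\varphi\sim L+g$. In type (III) this is strictly admissible, and we take $\psi=g+(1-\epsilon)\varphi$. In types (I) and (II), the pair $(0,g+\varphi)$ is a test on $F$. So $g+\varphi$ is equivalent to its small perturbations, and we take $\psi=g+(1+\epsilon)\varphi$. In type (I), this has a negative coefficient for the same reason as before.

\smallskip
\noindent\emph{Step 4. Conclusion.}
If $\psi$ has a negative coefficient, then $(\psi,-\psi)$ is a test of type (I) on $F$.

Suppose that the original test has type (I). By Steps 1 and 3, both $\psi$ and $-\psi$ are peaks, so $\psi$ is equatorial. This proves the theorem for type (I) in the given dimension.

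Suppose that the original test has type (II) or (III). If $\psi$ has a negative coefficient, then $(\D(F),\psi)$ is equatorial by the case of type (I). So is its cap, by Lemma \ref{lem:cap}. If instead $\psi>0$, then $-\hat\psi$ is a peak at $\omega$. By Steps 1--3, $\hat\psi$ is also a peak, so it is equatorial.
\end{proof}

\begin{cor}\label{cor:tests}
If $X$ carries a test $(L,g)$, then $\D(X)$ is PL homeomorphic to the cone or to the suspension over $\lk(x)$, for some vertex $x$ of a subdivision. If the test has type \textup{(III)} and $g>0$, then it is the cone.
\end{cor}
\begin{proof}
For a test of type (I), Theorem \ref{thm:tests} gives $\D(X)\cong S^0*\lk(x)$. In the other types, Step 3 of the proof gives either a test of type (I) on a core, or an equivalent function $\psi>0$. If $g>0$, we may take $\psi=g$.

When $\psi>0$, the zero set of $\hat\psi$ is a cross-section of the cone $\D(X)*\omega$, so it is PL homeomorphic to $\D(X)$. On the other hand, $\hat\psi$ is a peak at a vertex $x$ of a subdivision of $\D(X)$. Hence the same zero set is PL homeomorphic to the link of $x$ in the cap, which is $\lk(x)*\omega$.
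\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace $(X,B)$ by a model. The maps used below extract only lc places, so they are also crepant for the original real coefficients. Apply Proposition \ref{prop:core} to an ample divisor, obtaining $X'\to Z$ and the core $F$. If $F$ has coregularity zero, then $\dim F=r+1$, and (2) holds.

Otherwise, let $\varphi>0$ be a strictly admissible boundary function on $F$. By Lemma \ref{lem:basic}, we have $h(\varphi)>0$ and $H(\varphi)<\infty$. So for $m\gg0$,
$$h(\varphi+m\varphi)=(m+1)h(\varphi)>H(\varphi).$$
Thus $(\varphi,m\varphi)$ is a test of type (III). By Corollary \ref{cor:tests}, $\D(F)\cong\D(X)$ is the cone over the link of a vertex of a subdivision. This vertex is an lc place $E$ of $(X,B)$. Its link is $\D(E,B_E)$ on any subdivision of $X$ that extracts $E$. This gives (1).

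For the last assertion, let $A$ be an effective ample $\Qq$-divisor on the original variety $X$ whose support is the non-klt locus. Let $\mu\colon X_1\to X$ be a model. Then $\mu^*A$ is a boundary function with $\mu^*A>0$. As $X$ is $\Qq$-factorial, subtracting a suitable small exceptional divisor gives an ample boundary function $\varphi>0$. The previous paragraph now applies to $X_1$ itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
We use induction on $r$. If $r=-1$, take a point for $F$.

The class of polyhedra that satisfy the conclusion is closed under suspensions and cones. Indeed, $S^0*\D(F,B_F)$ is the dual complex of the product of $(F,B_F)$ with $(\Pp^1,0+\infty)$. Moreover, for any compact polyhedron $Q$,
$$\Cone\Cone Q\cong S^0*\Cone Q\cong\Cone(S^0*Q).$$
The link of a vertex is the dual complex of a model of regularity $r-1$. By Corollary \ref{cor:tests}, it therefore suffices to find either the required pair or a test.

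Pass to a model and then to a core $F$, with a strictly admissible boundary function $\varphi>0$. If $F$ has positive coregularity, then it carries the test $(\varphi,m\varphi)$ above. So assume that $F$ has coregularity zero.

The divisor $\Lambda=\{B_F\}$ is admissible, and it equals $(\Lambda+\varphi)-\varphi$. By Lemma \ref{lem:mmp}, after a thrifty contraction we may assume that $\Lambda$ is semi-ample. If now $\Lambda=0$, then $(F,B_F)$ is the required pair.

Otherwise $\Lambda$ has positive Iitaka dimension. So for some $d$ there is a non-zero section $s$ of $d\Lambda$ that vanishes at a zero-dimensional stratum. Let $V$ be the line spanned by $s$, and pass to a subdivision on which $g=\theta_V/d$ is a boundary function. Then $g$ has a positive coefficient and $\Lambda-g$ is admissible. The pullback of $\Lambda$ is still the fractional part of the boundary. By Lemma \ref{lem:perturb}, the subdivision carries a strictly admissible boundary function $\varphi_1$. For small $\epsilon>0$, the pair
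$$(\Lambda-g+\epsilon\varphi_1,\ g-\epsilon\varphi_1)$$
is a test of type (II).
\end{proof}

We end with a remark on the invariants of \cite{LL26}, in the relative setting used there. The birational strong complete regularity of $(X/Z,B)$ is the largest regularity of a qdlt pair $(Y,B_Y)$ with $-(K_Y+B_Y)$ ample over $Z$ that admits a birational contraction $g\colon Y\dashrightarrow X$ over $Z$ with $B_Y\geq g_*^{-1}B$. One also requires that exceptional divisors outside $B_Y$ contain no lc center. For the strong complete regularity, $g$ must be a morphism. The value is $-1$ if there is no such pair. Liu and Loginov ask whether the two numbers always agree \cite[Question 3.8]{LL26}. They do not.

\begin{ex}
Let $z\in Z$ be the toric threefold node, with rays satisfying $v_1+v_2=v_3+v_4$, and let $S_i$ be the corresponding divisors. Let $Y$ and $X$ be the small resolutions whose fans contain the diagonals $v_1v_2$ and $v_3v_4$ respectively. Put $B=S_1+S_2$ on $X$.

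On $Y$, the pair $(Y,S_1+S_2+S_3)$ is snc, and $-(K_Y+S_1+S_2+S_3)\sim S_4$ is ample over $Z$. So the birational strong complete regularity of $(X/Z,B)$ is $2$.

Suppose that $(W,B_W)$ is a pair as above with a morphism to $X$, and let $f\colon W\to Z$ be the structure map. The strict transform $S$ of $B$ is a union of lc centers. By \cite[Theorem 11.1]{Fuj11}, $R^1f_*\mathcal I_S=0$, so $\Oo_Z\to f_*\Oo_S$ is surjective and $S\cap f^{-1}(z)$ is connected. This is impossible, because $S_1$ and $S_2$ are disjoint on $X$ and both meet the fiber over $z$. Hence the strong complete regularity of $(X/Z,B)$ is $-1$.
\end{ex}

\end{document}
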